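# Global regularity of periodic vortex patches and layers by a localized impulse estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ambrose, Hadadifard and Kelliher proved that the boundary of a periodic vortex patch or layer for the 2D Euler equations stays $C^{1,\alpha}$ for all time. We give a short direct proof. We follow one boundary particle and compare the patch near it with a half-plane, using a localized form of the fluid impulse. One Gronwall inequality controls this quantity at all scales. The proof needs no local existence theory for contour dynamics, no smoothing of the solution, no principal value integrals and no commutator estimate. It also covers non-periodic unbounded patches, and shows that flatness at a single point propagates along that point's trajectory.

## 1. Results and earlier work

Fix $0<\alpha<1$. Identify $\mathbb R^2$ with $\mathbb C$ and write $y=y_1+iy_2$. A dot denotes the Euclidean inner product, $B_r(x)$ is the open disc, and $B_r=B_r(0)$.

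### The theorem

A *patch solution* on $[0,T]$ consists of a measurable set $\Omega\subset\mathbb C$, a real constant $\omega_0$, and a bounded continuous velocity $u:[0,T]\times\mathbb C\to\mathbb C$ such that:

* **(E1)** each point $p$ has a unique trajectory $X_t(p)$, and the maps $X_t$ are area-preserving homeomorphisms of $\mathbb C$;
* **(E2)** $\operatorname{div}u(t)=0$ and $\operatorname{curl}u(t)=\omega_0\mathbf 1_{\Omega_t}$ as distributions, where $\Omega_t=X_t(\Omega)$.

These are the basic properties of Yudovich-type weak solutions, and they involve no regularity of $\Omega$. Indeed, every bounded divergence-free initial velocity with bounded curl gives a global weak solution that is bounded, continuous and spatially log-Lipschitz on each $[0,T]$, with vorticity transported by its flow [Y, S2, AKLL]. We use nothing about the Euler equations beyond (E1) and (E2).

Call an open set $\Omega$ *uniformly $C^{1,\alpha}$* if there are $\rho,\Lambda>0$ such that, in suitable orthonormal coordinates centred at any boundary point,
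$$\Omega\cap(-\rho,\rho)^2=\{y\in(-\rho,\rho)^2:y_2>h(y_1)\},\qquad h(0)=h'(0)=0,\quad [h']_{C^\alpha}\le\Lambda .$$
The set need not be bounded, connected or periodic.

**Theorem 1.** *For any patch solution, if $\Omega$ is uniformly $C^{1,\alpha}$, then so is $\Omega_t$, with constants independent of $t\in[0,T]$.*

This contains the main theorem of [AHK].

**Corollary** ([AHK, Theorem 10.1]). *Take as initial patch a bounded domain in the cylinder $\Pi=\mathbb C/\mathbb Z$ whose boundary consists of finitely many $C^{1,\alpha}$ curves. Its boundary remains $C^{1,\alpha}$ for all time, for each of the three types of solution in [AHK].*

*Proof.* Let $\Omega\subset\mathbb C$ be the full preimage of the domain. It is uniformly $C^{1,\alpha}$ by compactness, whether or not the curves wind around the cylinder. Each type gives a patch solution with this $\Omega$.

* Type 1 is the bounded planar solution described above, with initial vorticity $\omega_0\mathbf 1_\Omega$.
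* Type 2 is the solution with bounded velocity and vorticity on $\Pi$. Regard it as a periodic solution on $\mathbb C$.
* Type 3 transports a bounded, compactly supported $\mu$, with $\sum_{k\in\mathbb Z}\mu(0,\cdot+k)=\omega_0\mathbf 1_\Omega$, by the velocity $u=\frac i2\cot(\pi\bar z)*\mu$. This velocity is bounded, periodic and divergence free, with curl $\sum_k\mu(t,\cdot+k)$. The curl equals $\omega_0\mathbf 1_{\Omega_t}$ because $X_t$ commutes with integer translations. (Cuts made to select one period of a layer are not part of the patch boundary.)

Apply Theorem 1 for every $T$. Negative times follow by time reversal. ∎

If $\omega_0=0$, then $u(t)$ is constant by Liouville's theorem and $X_t$ is a translation. Otherwise we rescale time, and reflect the plane if necessary. **From now on $\omega_0=1$.**

### A one-point theorem

For a point $x$ and a unit vector $n$, let $H(x,n)=\{q:n\cdot(q-x)>0\}$. Measure the flatness of a set $A$ at $x$ by
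$$F(A,x,n)=\sup_{r>0}\ r^{-3-2\alpha}\int_{(A\triangle H(x,n))\cap B_r(x)}|n\cdot(q-x)|\,dq. \tag{1}$$
For the region above a graph $h$, the integral is at most $\frac12\int_{-r}^r h^2$. Thus $F<\infty$ is a mean-square form of the condition $|h(s)|\le C|s|^{1+\alpha}$.

**Theorem 2.** *Consider any patch solution, with $\Omega$ merely measurable. Suppose $F_0=F(\Omega,p,n_0)<\infty$ for one point $p$ and one unit vector $n_0$. Then there is a continuous unit vector $n(t)$, with $n(0)=n_0$, such that*
$$F\big(\Omega_t,X_t(p),n(t)\big)\le(32+32F_0)^{\exp(Ct)},\qquad 0\le t\le T.$$
*Here $C$ depends only on $\alpha$ and $\sup|u|$.*

### Earlier proofs

For bounded planar patches, global regularity is due to Chemin [Ch], who used paradifferential calculus. The more elementary proofs are the following.

* Bertozzi and Constantin [BC] start from local well-posedness of the contour dynamics equation in $C^{1,\alpha}$ (see [MB, Chapter 8]). They transport a defining function, bound the singular integral $\nabla u$ logarithmically, and prove a Hölder estimate for a commutator.
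* Serfati [S1], in a note worked out in detail by Bae and Kelliher [BK], uses smooth approximate solutions, a transported tangent field, singular integral estimates and a linear algebra lemma.
* Radu [R] replaces the local theory in [BC] by smooth approximation, and keeps both singular integral estimates.
* Verdera [V] avoids transporting a defining function. He keeps the local theory and both estimates, and obtains the commutator by Whitney extension.

The periodic theorem is proved in [AHK] by deriving a contour equation on the cylinder and adapting the local and global arguments of [MB, Chapter 8].

### What is new

Each of these proofs first constructs regular solutions, local or approximate, and then propagates the Hölder norm of a tangent field. The proof below needs neither step. It works on the given weak solution, and the only cancellation in its Gronwall estimate is the oddness of the Biot–Savart kernel. Periodicity plays no role, so we need neither estimates for the periodic kernel nor the equivalence of the three types of solution.

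Sections 2–4 contain the whole proof. To my knowledge, both this proof and Theorem 2 are new. Section 5 is a supplement which recovers the Lipschitz bound on $u$ and the regularity of the material parametrization. I do not address higher regularity or other kernels, which some of the works above also treat.

Several ingredients have known sources. Controlling a symmetric difference by an impulse comes from stability theory [WP, D, SV, CJL]. Symmetrizing the kernel against a cutoff is standard in vorticity confinement [M]. Describing Hölder regularity by integral decay, and subtracting Taylor terms from a kernel, go back to [CZ, Ca]. Comparing with a half-plane to obtain a logarithmic bound is an idea of [BC].

## 2. Two preliminary facts

First, the integral in (1) controls area. If that integral is at most $Nr^{3+2\alpha}$ for a given $r$, where $N>0$, then
$$|(A\triangle H(x,n))\cap B_r(x)|\le5\sqrt N\,r^{2+\alpha}. \tag{2}$$
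Indeed, the part within distance $\eta$ of $\partial H(x,n)$ has area at most $4r\eta$, and the rest has area at most $Nr^{3+2\alpha}/\eta$. Take $\eta=\sqrt N\,r^{1+\alpha}$.

Second, area controls velocity. Let $K(y)=i/(2\pi\bar y)$ be the Biot–Savart kernel, so that $\int_{B_r}|K|=r$. If $g$ is real, bounded and compactly supported, then $K*g$ is continuous, with divergence $0$ and curl $g$. A continuous field has zero divergence and curl exactly when it is antiholomorphic.

**Lemma.** *Let $\delta\ge0$. Let $g$ be real and measurable, with $|g|\le1$ and $\int_{B_r}|g|\le Mr^{2+\alpha}$ for all $r\ge\delta$. Put*
$$w(y)=\int_{|z|<\delta}K(y-z)g(z)\,dz+\int_{|z|\ge\delta}K(y-z)\frac{\bar y^2}{\bar z^2}\,g(z)\,dz.$$
*Then, for every positive $r\ge\delta$ and $|y|\le r$,*
$$w=K*(g\mathbf 1_{B_{2r}})+R,\qquad |R|\le C_\alpha\, r\log(1+Mr^\alpha). \tag{3}$$
*Moreover, every continuous field of at most linear growth, with divergence $0$ and curl $g$, equals $a+b\bar y+w(y)$ for some $a,b\in\mathbb C$.*

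*Proof.* Use the identity
$$\frac{y^2}{z^2(y-z)}=\frac1{y-z}+\frac1z+\frac y{z^2}$$
for $\delta\le|z|<2r$, and use $|y-z|\ge|z|/2$ for $|z|\ge2r$. This gives
$$|R(y)|\le Cr\int_{|z|\ge\delta}\frac{|g(z)|}{|z|^2}\min\Big(1,\frac r{|z|}\Big)dz.$$
Put $\lambda=Mr^\alpha$ and split into the annuli $2^{j-1}r\le|z|<2^jr$. Only those with $2^jr>\delta$ contribute, so both hypotheses on $g$ apply, and
$$|R(y)|\le Cr\sum_{j\in\mathbb Z}\min(1,\lambda2^{j\alpha})\min(1,2^{-j}).$$
If $\lambda\le1$, the sum is at most $C\lambda$, because $0<\alpha<1$. If $\lambda>1$, there are at most $1+C\log\lambda$ terms with $\lambda^{-1/\alpha}\le2^j\le1$, each at most $1$. The other terms form two geometric tails with bounded sum. This proves (3) and the absolute convergence of the integrals.

On $B_r$, the remainder $R$ is a dominated integral of antiholomorphic functions, so it is antiholomorphic. Since $r$ can be arbitrarily large, $w$ is continuous on $\mathbb C$, with divergence $0$ and curl $g$. The convolution in (3) has modulus at most $3r$, so $w=O(|y|\log|y|)$ at infinity. The given field minus $w$ is therefore antiholomorphic and $o(|y|^2)$. By Liouville's theorem it equals $a+b\bar y$. ∎

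## 3. Proof of Theorem 2

Fix $\delta\in(0,1]$. We first measure flatness only at scales $r\ge\delta$, where it is automatically finite. Constants $C$ depend only on $\alpha$ and $\sup|u|$, and never on $\delta$.

### Step 1. A moving frame

Given $t$, a centre $x$ and an angle $\theta$, use the coordinate $y=e^{-i\theta}(q-x)$. The patch and the velocity become
$$D=e^{-i\theta}(\Omega_t-x),\qquad v(y)=e^{-i\theta}u(t,x+e^{i\theta}y).$$
Let $H=\{y_2>0\}$ and $g=\mathbf 1_D-\mathbf 1_H$. The horizontal shear $S(y)=-\max(y_2,0)$ has divergence $0$ and curl $\mathbf 1_H$. Apply the Lemma to $v-S$, with the trivial constant $M=\pi\delta^{-\alpha}$:
$$v=S+a+b\bar y+w. \tag{4}$$
Evaluating at $y=0$ and $y=1$ gives
$$a=v(0)-w(0),\qquad b=v(1)-a-w(1),\qquad |w(0)|\le\delta. \tag{5}$$

For fixed $\delta$, the coefficients $a$ and $b=b_1+ib_2$ are bounded continuous functions of $(t,x,\theta)$. To see this, note that $w(0)$ and $w(1)$ are integrals of $g$ against fixed integrable functions, and that
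$$\int_D\psi=\int_\Omega\psi\big(e^{-i\theta}(X_t(q)-x)\big)\,dq. \tag{6}$$
This is continuous in $(t,x,\theta)$ for $\psi\in C_c$, and hence by density for $\psi\in L^1$.

By Peano's theorem there is a $C^1$ solution on $[0,T]$ of
$$\dot x=e^{i\theta}a,\qquad\dot\theta=b_2,\qquad x(0)=p,\quad ie^{i\theta(0)}=n_0.$$
Use this frame from now on. In it, fluid particles move with the divergence-free velocity
$$V=v-a-ib_2y=S+b\bar y-ib_2y+w.$$
The frame was chosen so that the vertical component has no constant term and no term linear in $y_1$:
$$V_2=-b_1y_2+w_2. \tag{7}$$

### Step 2. The localized impulse

Fix a smooth $\phi$ with $\mathbf 1_{B_1}\le\phi\le\mathbf 1_{B_2}$, and put $\phi_r(y)=\phi(y/r)$. We have $g\le0$ on $H$ and $g\ge0$ off $H$. Hence
$$E_r(t):=\int\phi_r\,|y_2|\,|g|\,dy=\int_H y_2\phi_r-\int_Dy_2\phi_r. \tag{8}$$
The first term on the right is constant in time, and the second is the vorticity tested against a smooth function. So $E_r$ is $C^1$ in time by (6), however rough $D$ is. Define
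$$N(t)=3+\sup_{r\ge\delta}r^{-3-2\alpha}E_r(t).$$
This function is lower semicontinuous, hence measurable. It is bounded because $E_r\le8\pi r^3$. By (2),
$$\int_{B_r}|g|\le5\sqrt N\,r^{2+\alpha}\qquad(r\ge\delta). \tag{9}$$

We may therefore use (3) with $M=5\sqrt N$. For $\delta\le r\le1$, it gives on $B_{2r}$
$$w=K*(g\mathbf 1_{B_{4r}})+R,\qquad |R|\le C\sqrt N\,r^{1+\alpha},\qquad |w|\le Cr\log N. \tag{10}$$
The bound on $R$ uses $\log(1+\lambda)\le\lambda$, while the bound on $w$ keeps the logarithm. Taking $r=1$ bounds $w(1)$. Thus (5) and the formula for $V$ give
$$|b|\le C\log N,\qquad |V|\le Cr\log N\ \text{ on }B_{2r}\quad(\delta\le r\le1). \tag{11}$$

### Step 3. The Gronwall inequality

Let $\delta\le r\le1$ and $\psi=y_2\phi_r$. By (6) and (8), $\dot E_r=-\int_DV\cdot\nabla\psi$. Also $\int_HV\cdot\nabla\psi=0$, since $V$ is divergence free and $\psi\mathbf 1_H$ is Lipschitz with compact support. So $\dot E_r=-\int g\,V\cdot\nabla\psi$. By (7) and (10),
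$$\dot E_r=\int gy_2\,(b_1\phi_r-V\cdot\nabla\phi_r)\;-\int\phi_r\,gR_2\;-\iint_{B_{4r}\times B_{4r}}\phi_r(y)K_2(y-z)g(y)g(z)\,dy\,dz.$$
We bound the absolute values of the three terms.

By (11), the first is at most $C(\log N)E_{2r}\le CN(\log N)\,r^{3+2\alpha}$.

By (9) and (10), the second is at most $C\sqrt N\,r^{2+\alpha}\cdot\sqrt N\,r^{1+\alpha}=CNr^{3+2\alpha}$.

The third integral converges absolutely and $K$ is odd. We may therefore replace $\phi_r(y)$ by $\frac12(\phi_r(y)-\phi_r(z))$. Since $|\phi_r(y)-\phi_r(z)|\,|K(y-z)|\le C/r$, this term is at most
$$\frac Cr\Big(\int_{B_{4r}}|g|\Big)^2\le CNr^{3+2\alpha}.$$

Thus $r^{-3-2\alpha}|\dot E_r|\le CN\log N$ for $\delta\le r\le1$. Initially $r^{-3-2\alpha}E_r(0)\le32F_0$. For $r\ge1$ we have $r^{-3-2\alpha}E_r\le8\pi$ at all times. Integrating in time and taking the supremum over $r$ gives
$$N(t)\le32+32F_0+C\int_0^tN\log N\,ds.$$
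The right side $\Phi$ satisfies $\Phi'\le C\Phi\log\Phi$ almost everywhere. Hence
$$N(t)\le(32+32F_0)^{\exp(Ct)}. \tag{12}$$

### Step 4. Letting $\delta\to0$

By (5), $|\dot x-u(t,x)|\le\delta$. By (11) and (12), $\dot\theta$ is bounded independently of $\delta$. By the Arzelà–Ascoli theorem, $(x,\theta)$ converges uniformly on $[0,T]$ along some sequence $\delta\to0$. The limiting centre solves $\dot x=u(t,x)$ with $x(0)=p$, so it is $X_t(p)$. Set $n(t)=ie^{i\theta(t)}$, with the limiting angle.

Fix $t$ and $r>0$. The integral in (1), with $A=\Omega_t$, is continuous in $(x,n)$. For the frames with $\delta\le r$, it is at most $E_r(t)\le N(t)r^{3+2\alpha}$. Passing to the limit and using (12) proves Theorem 2. ∎

## 4. Proof of Theorem 1

From here on, constants may also depend on $T,\rho,\Lambda$. Write $\Gamma_t=\partial\Omega_t=X_t(\partial\Omega)$.

Take $p\in\partial\Omega$ with inner normal $n_0$. The integral in (1) is at most $\Lambda^2r^{3+2\alpha}$ for $r\le\rho$, and at most $\pi r^3$ for every $r$. So $F(\Omega,p,n_0)\le\Lambda^2+\pi\rho^{-2\alpha}$. By Theorem 2 and (2), every $x\in\Gamma_t$ has a unit vector $n_x$ such that
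$$|(\Omega_t\triangle H(x,n_x))\cap B_r(x)|\le Cr^{2+\alpha}\qquad\text{for all }r>0. \tag{13}$$
The rest is plane geometry.

**Comparing two points.** Let $x,x'\in\Gamma_t$, with $r=|x-x'|>0$. Put
$$B=B_{2r}(x),\qquad H=H(x,n_x),\qquad H'=H(x',n_{x'}),\qquad H''=H(x,n_{x'}).$$
By (13) at both points, $\sigma:=|(H\triangle H')\cap B|\le Cr^{2+\alpha}$.

The half-planes $H'$ and $H''$ are nested. They differ by a strip of width $d=|n_{x'}\cdot(x-x')|\le r$, with one edge through $x$. Both $H$ and $H''$ bisect $B$, so
$$rd\le|(H'\triangle H'')\cap B|=\big||H'\cap B|-|H\cap B|\big|\le\sigma.$$
It follows that the double sector $(H\triangle H'')\cap B$ has area at most $2\sigma$. Its area is also at least $r^2|n_x-n_{x'}|$. Therefore, for all $x,x'\in\Gamma_t$,
$$|n_x-n_{x'}|\le C|x-x'|^\alpha,\qquad|n_{x'}\cdot(x-x')|\le C|x-x'|^{1+\alpha}. \tag{14}$$

**The boundary is a graph.** Choose coordinates in which a given point of $\Gamma_t$ is the origin and its vector $n$ is $i$. Let $Q=(-\rho',\rho')^2$. For $x,x'\in\Gamma_t\cap Q$, (14) gives
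$$|x_2-x_2'|\le|n_{x'}\cdot(x-x')|+|n_{x'}-i|\,|x-x'|\le C(\rho')^\alpha|x-x'|.$$
Fix $\rho'$ so small, depending only on $C$, that on $\Gamma_t\cap Q$
$$|x_2-x_2'|\le\tfrac12|x_1-x_1'|,\qquad|n_x-i|\le\tfrac12. \tag{15}$$

The connected sets $Q\cap\{y_2>|y_1|/2\}$ and $Q\cap\{y_2<-|y_1|/2\}$ then miss $\Gamma_t$. By (13) as $r\to0$, the first lies in $\Omega_t$ and the second in its complement. So every vertical segment across $Q$ meets $\Gamma_t$, and by (15) it does so exactly once.

Thus $\Omega_t\cap Q$ is the region above a $\frac12$-Lipschitz graph $h$. The second inequality in (14) shows that $h$ is differentiable, with $h'(x_1)=-(n_x)_1/(n_x)_2$ at $x=(x_1,h(x_1))$. The first inequality, together with (15), gives $[h']_{C^\alpha}\le C$. Finally, $h(0)=h'(0)=0$. ∎

## 5. Supplement: the velocity and the material parametrization

The contour dynamics approach also yields a Lipschitz velocity and a regular parametrization by particles. Both follow from the Lemma with $\delta=0$.

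**Proposition.** *In Theorem 1, suppose $\partial\Omega\neq\emptyset$.*

*(a) The velocity $u(t)$ is Lipschitz, uniformly on $[0,T]$.*

*(b) Let $\gamma_0$ be a $C^{1,\alpha}$ map from a compact interval into $\partial\Omega$, with nowhere vanishing derivative. Then $\gamma(t,\cdot)=X_t\circ\gamma_0$ is $C^{1,\alpha}$ with nowhere vanishing derivative, and $t\mapsto\gamma(t,\cdot)$ is Lipschitz into $C^{1,\alpha}$.*

*Proof.* By (13), the decomposition (4) holds with $\delta=0$ at every $x\in\Gamma_t$, in the frame with $ie^{i\theta}=n_x$. In the original coordinates it reads
$$u(q)=u(x)+\beta_x\overline{(q-x)}+S_x(q)+w_x(q), \tag{16}$$
where $\beta_x=e^{2i\theta}b$ and $S_x(q)=in_x\max(n_x\cdot(q-x),0)$. By (3) and (5),
$$|\beta_x|\le C,\qquad\sup_{B_r(x)}|w_x|\le Cr\quad(r\le1),\qquad\int_{B_r(x)}|w_x|\le Cr^{3+\alpha}\quad(r>0). \tag{17}$$
For the last bound, Fubini's theorem gives $\int_{B_r}|K*(g\mathbf 1_{B_{2r}})|\le3r\int_{B_{2r}}|g|$.

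(a) By (16), (17) and the boundedness of $u$, we have $|u(q)-u(x)|\le C|q-x|$ for all $x\in\Gamma_t$ and $q\in\mathbb C$. Given $q,q'$, let $x\in\Gamma_t$ be nearest to $q$, at distance $d$. If $|q-q'|\ge d/2$, compare both velocities with $u(x)$. Otherwise apply the interior gradient estimate to $u-u(x)$, which is harmonic and $O(d)$ on $B_d(q)$. In both cases $|u(q)-u(q')|\le C|q-q'|$.

(b) Let $x,x'\in\Gamma_t$ and $r=|x-x'|>0$. By (14), $|S_x-S_{x'}|\le Cr^{1+\alpha}$ on $B_r(x)$. Subtract the two expansions (16) and use (17). The affine map
$$q\mapsto u(x)+\beta_x\overline{(q-x)}-u(x')-\beta_{x'}\overline{(q-x')}$$
then has mean modulus at most $Cr^{1+\alpha}$ on $B_r(x)$. All norms on affine maps of the unit disc are equivalent, so rescaling gives
$$|\beta_x-\beta_{x'}|\le Cr^\alpha,\qquad\big|u(x')-u(x)-\beta_x\overline{(x'-x)}\big|\le Cr^{1+\alpha}. \tag{18}$$

Let $\beta(t,s)$ be the coefficient at $x=\gamma(t,s)$ at time $t$. It is measurable in $t$: the frame of Theorem 2 is continuous, and along it $b$ is the pointwise limit as $\delta\to0$ of the continuous coefficients (5). Solve the real-linear equation
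$$\partial_t\tau=\beta\bar\tau,\qquad\tau(0,s)=\gamma_0'(s).$$
Since $\beta$ is bounded, $|\tau|$ is bounded above and away from zero.

By (a), $|\gamma(t,s+\eta)-\gamma(t,s)|\le C|\eta|$, with constants now depending also on $\gamma_0$. Put
$$Y=\tau(t,s+\eta)-\tau(t,s),\qquad Z=\gamma(t,s+\eta)-\gamma(t,s)-\eta\,\tau(t,s).$$
By (18),
$$|\partial_tY|\le C|Y|+C|\eta|^\alpha,\qquad|\partial_tZ|\le C|Z|+C|\eta|^{1+\alpha}.$$
The bounds $|Y|\le C|\eta|^\alpha$ and $|Z|\le C|\eta|^{1+\alpha}$ hold at $t=0$, and hence on $[0,T]$ by Gronwall's inequality. So $\partial_s\gamma=\tau\in C^\alpha$. Finally, $\partial_t\gamma$ is bounded and $\partial_t\tau=\beta\bar\tau$ is bounded in $C^\alpha$, which gives the Lipschitz dependence on time. ∎

In particular, suppose the velocity on the cylinder is given by the kernel $\frac i2\cot(\pi\bar z)=\frac1{2\pi}\nabla^\perp\log|\sin\pi z|$. Orient the material boundary curves $\gamma_j$ with the patch on their left. Green's formula now applies, and shows that they are global $C^{1,\alpha}$ solutions of the contour dynamics equation of [AHK]:
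$$\partial_t\gamma_k(t,s)=-\frac{\omega_0}{2\pi}\sum_j\int\log\big|\sin\pi\big(\gamma_k(t,s)-\gamma_j(t,s')\big)\big|\;\partial_{s'}\gamma_j(t,s')\,ds'.$$

## References

[AHK] D. M. Ambrose, F. Hadadifard, J. P. Kelliher, *Contour dynamics and global regularity for periodic vortex patches and layers*, arXiv:2209.14481.

[AKLL] D. M. Ambrose, J. P. Kelliher, M. C. Lopes Filho, H. J. Nussenzveig Lopes, *Serfati solutions to the 2D Euler equations on exterior domains*, J. Differential Equations 259 (2015), 4509–4560.

[BC] A. L. Bertozzi, P. Constantin, *Global regularity for vortex patches*, Comm. Math. Phys. 152 (1993), 19–28.

[BK] H. Bae, J. P. Kelliher, *The vortex patches of Serfati*, arXiv:1409.5169.

[Ca] S. Campanato, *Proprietà di una famiglia di spazi funzionali*, Ann. Scuola Norm. Sup. Pisa 18 (1964).

[Ch] J.-Y. Chemin, *Persistance de structures géométriques dans les fluides incompressibles bidimensionnels*, Ann. Sci. École Norm. Sup. 26 (1993), 517–542.

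[CJL] K. Choi, I.-J. Jeong, D. Lim, *Stability of monotone, non-negative, and compactly supported vorticities in the half cylinder and infinite perimeter growth for patches*, arXiv:2205.04696.

[CZ] A. P. Calderón, A. Zygmund, *Local properties of solutions of elliptic partial differential equations*, Studia Math. 20 (1961).

[D] D. G. Dritschel, *Nonlinear stability bounds for inviscid, two-dimensional, parallel or circular flows with monotonic vorticity, and the analogous three-dimensional quasi-geostrophic flows*, J. Fluid Mech. 191 (1988).

[M] C. Marchioro, *Bounds on the growth of the support of a vortex patch*, Comm. Math. Phys. 164 (1994).

[MB] A. J. Majda, A. L. Bertozzi, *Vorticity and Incompressible Flow*, Cambridge University Press, 2002.

[R] R.-O. Radu, *Existence and regularity for vortex patch solutions of the 2D Euler equations*, arXiv:2211.07808.

[S1] P. Serfati, *Une preuve directe d'existence globale des vortex patches 2D*, C. R. Acad. Sci. Paris Sér. I 318 (1994).

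[S2] P. Serfati, *Solutions $C^\infty$ en temps, $n$-log Lipschitz bornées en espace et équation d'Euler*, C. R. Acad. Sci. Paris Sér. I 320 (1995), 555–558.

[SV] T. C. Sideris, L. Vega, *Stability in $L^1$ of circular vortex patches*, arXiv:0909.4111.

[V] J. Verdera, *The global regularity of vortex patches revisited*, arXiv:2110.00561.

[WP] Y. H. Wan, M. Pulvirenti, *Nonlinear stability of circular vortex patches*, Comm. Math. Phys. 99 (1985).

[Y] V. I. Yudovich, *Non-stationary flows of an ideal incompressible fluid*, Zh. Vychisl. Mat. i Mat. Fiz. 3 (1963).
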